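\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newenvironment{pf}[1][Proof]{\medskip\noindent{\it #1.}\ }{\qed\medskip}
\newcommand{\claim}[1]{\medskip{\bf Claim #1}:}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}

\title{On the Keevash--Sudakov problem for bipartite graphs containing a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $H$, let $f(n,H)$ be the largest number of edges that lie in no monochromatic copy of $H$,
taken over all 2-edge-colorings of $K_n$. This is at least the Tur\'an number $ex(n,H)$, and Keevash and Sudakov
asked whether equality holds for large $n$. Ma, and later Liu, Pikhurko and Sharifzadeh, proved equality for
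bipartite graphs whose Tur\'an number drops substantially when some vertex is deleted.
We prove equality, and describe the optimal colorings, for $K_{s,t}$ with arbitrary $t\ge s\ge 2$,
including the cases where no such drop is known.
We then show that equality does not extend to all bipartite graphs containing a cycle:
for arbitrarily large $h$ there is a 2-connected bipartite graph $H$ on $h$ vertices with
$f(n,H)>ex(n,H)+h^2/250$ for infinitely many $n$.
Hence the bound $f(n,H)\le ex(n,H)+h^2$ of Liu, Pikhurko and Sharifzadeh is sharp up to the constant in front of $h^2$.
\end{abstract}

\section{Introduction}
Let $H$ be a graph. We write $f(n,H)$ for the maximum, over all 2-edge-colorings of $K_n$, of the number of edges
that belong to no monochromatic copy of $H$. The {\it Tur\'an number} $ex(n,H)$ is the largest size of an $H$-free graph
of order $n$; it is defined in the same way for a family of forbidden graphs.
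Coloring an extremal $H$-free graph red and its complement blue gives
\begin{align}\label{equ:lower}
f(n,H)\ge ex(n,H).
\end{align}
For triangles and large $n$, equality is due to Erd\H{o}s, Rousseau and Schelp (see \cite{E97}).
Keevash and Sudakov \cite{KS} proved it for edge-color-critical graphs and for $C_4$, and raised the following question.

\begin{prob} (\cite{KS})\label{prob:main}
Does every graph $H$ satisfy $f(n,H)=ex(n,H)$ for all sufficiently large $n$?
\end{prob}

Negative answers were found by Yuan \cite{Y} for certain non-bipartite graphs, and by Zhu, Gy\H{o}ri, He, Lv, Salia, Tompkins
and Varga \cite{Z} for certain disconnected forests. For bipartite graphs containing a cycle, all results known to us point the other way.
Ma \cite{Ma} proved equality when $H$ is {\it reducible}, that is, when $H$ has a vertex $w$ such that $H-w$ is connected and
$ex(n,H-w)=o(ex(n,H))$. Liu, Pikhurko and Sharifzadeh \cite{LPS} weakened the hypothesis to
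$ex(n,H-w)<ex(n,H)-2^{2h^2}n$, where $h=|V(H)|$. They also showed that every bipartite $H$ containing a cycle satisfies
\begin{align}\label{equ:LPS}
f(n,H)\le ex(n,H)+h^2
\end{align}
for large $n$.

Both exact results require a gap between two Tur\'an numbers, which is hard to verify even for complete bipartite graphs.
Ma verified it for $K_{s,t}$ when $t>\min\{s^2-3s+3,(s-1)!\}$. This leaves out $K_{4,4}$, for which the best known lower bound
has the same order $n^{5/3}$ as $ex(n,K_{3,4})$. Our first theorem needs no such gap for complete bipartite graphs.
Put $\cD(H)=\{H-w: w\in V(H)\}$, and recall that the {\it 2-core} of $H$ is what remains after repeatedly deleting vertices
of degree at most one.

\begin{theorem}\label{thm:main}
Let $H$ be a bipartite graph on $h$ vertices containing a cycle. Suppose that
\begin{itemize}
\item[(a)] $ex(n,\cD(H))\le ex(n,H)-8^hn$ for all large $n$, or
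\item[(b)] the 2-core of $H$ is a complete bipartite graph.
\end{itemize}
Then $f(n,H)=ex(n,H)$ for all large $n$, and the optimal colorings are exactly those
in which some color class is an extremal graph for $ex(n,H)$.
\end{theorem}

Case (a) is a mild extension of the result of \cite{LPS}, and it covers every reducible graph with a cycle.
The main new content is case (b), which contains the following.

\begin{coro}\label{coro}
For all $t\ge s\ge 2$ and all large $n$, we have $f(n,K_{s,t})=ex(n,K_{s,t})$.
\end{coro}

It is natural to hope that the alternatives (a) and (b) can be dropped altogether, at least for connected $H$.
Our second theorem shows that they cannot.

\begin{theorem}\label{thm:counter}
For every $m\ge 6000$ there is a 2-connected bipartite graph $H$ on $h=11m+100$ vertices such that, for infinitely many $n$,
$$f(n,H)\ge ex(n,H)+\binom{m+2}{2}>ex(n,H)+\frac{h^2}{250}.$$
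\end{theorem}

So Problem \ref{prob:main} has a negative answer for connected bipartite graphs, and the error term in \eqref{equ:LPS}
has the right order of magnitude. Since $H-w$ is connected for every $w$, this also shows that the condition
$ex(n,H-w)=o(ex(n,H))$ cannot be removed from Ma's theorem.

We prove Theorem \ref{thm:main} in Section 2 and Theorem \ref{thm:counter} in Section 3.
Section 4 lists some questions that remain open.

\section{Bipartite graphs attaining the lower bound}
Following \cite{Ma}, we call an edge of a 2-edge-coloring $c$ of $K_n$ {\it NIM} if it lies in no monochromatic copy of $H$,
and we write $E_c$ for the set of NIM edges. For disjoint sets $A,B$, the complete bipartite graph between them is denoted by $(A,B)$.
We use the standard fact that $ex(n,H)/n\to\infty$ if $H$ contains a cycle \cite{E59}.

A vertex $u$ of a graph $G$ is {\it $C$-dominating} if no vertex of $G$ has more than $C$ neighbors in
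$V(G)\setminus(N(u)\cup\{u\})$. In this case
\begin{align}\label{equ:dom}
e(G)\le e(G[N(u)])+(C+1)|V(G)|.
\end{align}
In particular, if $C$ is fixed and $e(G)/|V(G)|\to\infty$, then $d(u)\to\infty$.

Theorem \ref{thm:main} will follow from two statements. The first reduces the coloring problem to a question about $H$-free graphs.
Its proof refines arguments of \cite{Ma,LPS}; that one color has only boundedly many NIM edges was already shown in \cite{LPS}.

\begin{theorem}\label{thm:red}
Let $H$ be a bipartite graph on $h$ vertices containing a cycle, and let $C=2h4^h+1$.
If $E_c$ has edges of both colors and $|E_c|\ge (C+2)hn$, then there is an $n$-vertex $H$-free graph $G$
with a $C$-dominating vertex and $e(G)\ge |E_c|-hC$.
\end{theorem}

\begin{pf}
Put $R=h4^h$, so that $C=2R+1$. Every 2-edge-coloring of $K_{R,R}$ has a monochromatic $K_{h,h}$.
Indeed, fix $2h-1$ vertices on one side; some $h$ vertices on the other side send the same pattern of colors to them.
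Also, a monochromatic complete bipartite graph with both parts of size at least $h$ has no NIM edge.
Each of the three claims below is proved by contradicting this last fact.

We may assume that at least half of $E_c$ is red. Then some vertex $z$ is joined by red NIM edges to a set $L$ of at least
$(C+2)h$ vertices. Write $N_b(u)$ for the blue neighborhood of $u$.
Let $X$ be the set of all $u$ such that no vertex sends more than $C$ red NIM edges to $N_b(u)$.

\claim{1} Every blue NIM edge has an end in $X$.

Let $xy$ be a blue NIM edge with $x,y\notin X$. Then some vertex $p$ sends more than $C$ red NIM edges to $N_b(x)$,
and $|N_b(y)|>C$. Choose $R$-sets $A\subseteq N_b(x)\setminus\{y\}$ and $B\subseteq N_b(y)\setminus(A\cup\{x,p\})$
such that all edges from $p$ to $A$ are red and NIM. Let $(A',B')$ be a monochromatic $K_{h,h}$ in $(A,B)$.
If it is blue, then $(A'\cup\{y\},B'\cup\{x\})$ is blue and contains $xy$.
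If it is red, then $(A',B'\cup\{p\})$ is red and contains a NIM edge at $p$. Both are impossible.

\claim{2} $|X|\le h$.

Otherwise take an $h$-set $X'\subseteq X\setminus\{z\}$. Each vertex of $X'$ has at most $C$ blue neighbors in $L$.
So there is an $h$-set $A\subseteq L\setminus X'$ for which $(A,X'\cup\{z\})$ is red. This graph contains a NIM edge at $z$,
a contradiction.

\claim{3} No vertex meets more than $C$ blue NIM edges.

Suppose that $p$ does. Choose an $R$-set $B$ with $z\notin B$ which is joined to $p$ by blue NIM edges,
and an $R$-set $A\subseteq L\setminus(B\cup\{p\})$. Let $(A',B')$ be a monochromatic $K_{h,h}$ in $(A,B)$.
Then $(A',B'\cup\{z\})$ is red or $(A'\cup\{p\},B')$ is blue, and each of these contains a NIM edge, a contradiction.

\medskip

By the claims, there are at most $hC$ blue NIM edges and $X\ne\emptyset$. Fix $u\in X$, and let $G$ consist of all red NIM edges
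and all red edges at $u$. A copy of $H$ in $G$ would be red and, as $H$ contains a cycle, would have an edge not incident with $u$.
Such an edge is NIM, so $G$ is $H$-free. The non-neighbors of $u$ in $G$ form the set $N_b(u)$, and all edges of $G$ meeting
this set are red and NIM. Thus $u$ is $C$-dominating.
\end{pf}

The second statement says that in case (b) a graph with a $C$-dominating vertex is far from extremal.

\begin{theorem}\label{thm:nodom}
Let $H$ be a graph whose 2-core is $K_{s,t}$, where $t\ge s\ge2$, and let $C,L>0$ be constants.
For large $n$, every $n$-vertex $H$-free graph with a $C$-dominating vertex has at most $ex(n,H)-L$ edges.
\end{theorem}

The idea is to replace the dominating vertex and $m$ of its neighbors by at most $m/2$ new vertices, losing only $O(m)$ edges.
The vertices saved can then carry a number of edges that is superlinear in $m$. The replacement is provided by the next lemma.

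\begin{lemma}\label{lem:code}
For every $k\ge1$ there are arbitrarily large even $m$ with the following property. Given an $m$-set $M$, there is a set $S$
with $|S|\le m/2$, and there are sets $B(A)\subseteq S$ for all $A\subseteq M$ with $|A|\le k$, such that $|B(A)|=|A|+1$ and
\begin{align}\label{equ:code}
\Big|\bigcap_{A\in\cA}B(A)\Big|\le\Big|\bigcap_{A\in\cA}A\Big|+1
\end{align}
for every nonempty family $\cA$ of such sets $A$.
\end{lemma}

\begin{pf}
Let $q\ge4(k+1)$ be even and $m=q^{2^k}$. Identify $M$ with the set of words of length $2^k$ over $q$ letters, and order it linearly.
For $1\le j\le k$, split each word $a$ as $a=\alpha_j(a)\beta_j(a)$, where $\beta_j(a)$ has length $2^{k-j}$.
For $A=\{a_1<\dots<a_\ell\}$ and $0\le j\le\ell$, form the word
$$\omega_j(A)=\alpha_j(a_j)\,\beta_{j+1}(a_{j+1})\,\beta_{j+2}(a_{j+2})\cdots\beta_\ell(a_\ell),$$
where the first factor is omitted if $j=0$. Its length is $2^k-2^{k-\ell}<2^k$.
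Let $B(A)=\{(j,\omega_j(A)):0\le j\le \ell\}$, and let $S$ be the set of all pairs $(j,\omega)$ in which $0\le j\le k$
and $\omega$ is a word shorter than $2^k$. Then $|S|\le (k+1)\cdot 2m/q\le m/2$.

For $i<j$, the elements $(i,\omega_i(A))$ and $(j,\omega_j(A))$ determine $a_j$. Indeed, $\alpha_j(a_j)$ is a prefix of $\omega_j(A)$
of known length, and $\beta_j(a_j)$ occurs in $\omega_i(A)$ at a position depending only on $i$ and $j$.
Now suppose that the left side of \eqref{equ:code} equals $p+1$. The elements of the intersection have distinct first coordinates
$j_0<\dots<j_p$. Hence $a_{j_1},\dots,a_{j_p}$ are the same for all $A\in\cA$, which proves \eqref{equ:code}.
\end{pf}

\begin{lemma}\label{lem:ramsey}
For all $s,t$ and $m\ge s+t$ there is $m'$ with the following property. In a $K_{s,t}$-free graph, every set of $m'$ vertices
contains an $m$-set $M$ such that each vertex of the graph is adjacent either to all of $M$ or to at most $s+t$ vertices of $M$.
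\end{lemma}

\begin{pf}
Any set of at least $t$ vertices has at most $s-1$ common neighbors. By Ramsey's theorem for hypergraphs, we can choose $M$ so that,
for each $t\le j\le s+t$, all $j$-subsets of $M$ have the same number $c_j$ of common neighbors.
As $s-1\ge c_t\ge\dots\ge c_{s+t}\ge0$, we have $c_j=c_{j+1}$ for some $j<s+t$.
Thus adding a vertex of $M$ to a $j$-subset of $M$ does not change its common neighborhood.
So a vertex with at least $j$ neighbors in $M$ is adjacent to all of $M$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:nodom}]
Suppose that $G$ is an $n$-vertex $H$-free graph with a $C$-dominating vertex $u$ and $e(G)>ex(n,H)-L$.
By \eqref{equ:dom}, $d(u)\to\infty$ as $n\to\infty$.

We first treat $H=K_{s,t}$. Put $k=s+t$, and fix $m>k$ as in Lemma \ref{lem:code} so large that
\begin{align}\label{equ:m}
ex(m/2,K_{s,t})\ge(2k+C)m+L.
\end{align}
Take $M\subseteq N(u)$ from Lemma \ref{lem:ramsey}, and let $Z$ be the set of vertices adjacent to all of $M$.
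Then $u\in Z$, $Z\cap M=\emptyset$ and $|Z|\le s-1$. Let $W=N(u)\setminus(M\cup Z)$. For $w\in W$ put $A_w=N(w)\cap M$, so that $|A_w|\le k$.
Form $G'$ from $G$ by deleting $M\cup\{u\}$, adding the set $S$ of Lemma \ref{lem:code} as new vertices, and joining each $w\in W$ to $B(A_w)$.

Each $w\in W$ loses $|A_w|+1$ edges and gains the same number. The other deleted edges lie inside $M$, between $M$ and $Z$,
between $M$ and the non-neighbors of $u$, or between $u$ and $Z$. Hence
$$e(G')\ge e(G)-\big(km/2+(s-1)m+Cm+s\big)\ge e(G)-(2k+C)m.$$

We claim that $G'$ is $K_{s,t}$-free. A copy of $K_{s,t}$ in $G'$ must meet $S$. Name its parts $P$ and $P'$ so that
$I=P\cap S\neq\emptyset$. Then $P'\subseteq W$, and $I\subseteq B(A_w)$ for all $w\in P'$. By \eqref{equ:code}, at least $|I|-1$ vertices
of $M$ are adjacent in $G$ to all of $P'$, and so is $u$. None of these vertices belongs to $G'$.
Replacing $I$ by $|I|$ of them gives a copy of $K_{s,t}$ in $G$, a contradiction.

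The graph $G'$ has at most $n-m/2$ vertices. Adding a disjoint extremal $K_{s,t}$-free graph on $m/2$ vertices and using \eqref{equ:m},
we get $ex(n,K_{s,t})\ge e(G)+L$. This contradiction settles the case $H=K_{s,t}$.

For general $H$, let $h=|V(H)|$ and note that $ex(n,H)\ge ex(n,K_{s,t})$. Repeatedly delete vertices of degree less than $h$ from $G$.
Suppose that $j$ vertices are deleted and that $G_1$ remains. A copy of $K_{s,t}$ in $G_1$ would extend greedily to $H$, so $G_1$ is $K_{s,t}$-free.
Therefore
$$ex(n,K_{s,t})\ge e(G_1)+ex(j,K_{s,t})>ex(n,K_{s,t})-L-hj+ex(j,K_{s,t}),$$
and so $j$ is at most a constant $j_0$. As $d(u)\to\infty$, the vertex $u$ belongs to $G_1$, where it is still $C$-dominating.
Since $e(G_1)>ex(n-j,K_{s,t})-L-hj_0$, this contradicts the first case.
\end{pf}

We can now derive Theorem \ref{thm:main}, and with it Corollary \ref{coro}.

\begin{pf}[Proof of Theorem \ref{thm:main}]
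Let $n$ be large and let $c$ be a coloring with $|E_c|\ge ex(n,H)$. Suppose that $E_c$ has edges of both colors.
Theorem \ref{thm:red} gives an $H$-free graph $G$ with a $C$-dominating vertex $u$ and $e(G)\ge ex(n,H)-hC$.
In case (b) this contradicts Theorem \ref{thm:nodom}. In case (a), the graph $G[N(u)]$ has at least $h$ vertices and contains
no member of $\cD(H)$, so it has at most $ex(n,\cD(H))$ edges. As $h\ge4$, we have $C+2\le8^h$.
Then \eqref{equ:dom} gives $e(G)\le ex(n,H)-n$, again a contradiction.

The rest is as in \cite{Ma}. All edges of $E_c$ have the same color, say red, so they form an $H$-free graph.
With \eqref{equ:lower}, this shows that $f(n,H)=ex(n,H)$ and that $E_c$ is an extremal graph.
Any further red edge would complete a red copy of $H$ using edges of $E_c$, so $E_c$ is the whole red class.
Conversely, if a color class is an extremal graph, then all its edges are NIM and the coloring is optimal.
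\end{pf}

\section{A 2-connected counterexample}
Throughout this section $K=K_{2,3}$. We call the two vertices of degree three in $K$ its {\it poles}, and the other three its {\it middle vertices}.

Let $J$ be the following graph on 18 vertices. Its first half consists of two copies of $K$, with poles $u,u_1$ and $u,u_2$,
which share only $u$. Its second half is disjoint from the first and consists of two copies of $K$, with poles $a_1,b_1$ and $a_2,b_2$,
which share only one vertex $v$, a middle vertex of both. The halves are joined by the edge $uv$.
Thus $J$ has seven poles, and $u$ has a common neighbor with each of the other six.

Fix $m\ge6000$ and put $r=m+2$. Take the following vertex-disjoint {\it pieces}:
\begin{itemize}
\item the graph $J$, with each pole labeled by its own name;
\item $m$ copies of $K$, each with its poles labeled $a_1$ and $b_1$;
\item for each pole $p\ne u$ of $J$, a path of length two with its ends labeled $u$ and $p$.
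\end{itemize}
Each of these $m+7$ pieces embeds in $J$ with its labels preserved. For each pole $p$ of $J$ add a new vertex $y_p$, called a {\it hub},
and join every vertex labeled $p$ to $y_p$ by a new path of length four, called a {\it link}. The resulting graph is $H$.
It has $h=(36+5m)+7+3(19+2m)=11m+100$ vertices and the following properties.

\medskip

{\bf (1).} $H$ is bipartite, and all vertices in the class of $v$, other than $v$, have degree two.

The other class consists of the labeled vertices, the hubs and the midpoints of the links.

\medskip

{\bf (2).} $H$ is 2-connected.

The six short paths and their links form a subdivided star $T$ containing all hubs, and seven disjoint links join the poles of $J$ to the hubs.
After one vertex is deleted, $J$ or $T$ is intact, and it follows that the remaining poles of $J$ and the remaining hubs lie in one component.
Every other vertex of $H$ lies on a path between two of these fourteen vertices, so it belongs to that component too.

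\medskip

{\bf (3).} No independent set of at most $r$ vertices meets all copies of $K$ in $H$.

Such a set would have exactly one vertex in each of the $m$ pieces isomorphic to $K$ and in each half of $J$.
The last two vertices would have to be $u$ and $v$, which are adjacent.

\medskip

Let $G_n$ be obtained by joining an independent set of $r$ vertices completely to an extremal $K$-free graph on $n-r$ vertices.
By (3), $G_n$ is $H$-free, so
\begin{align}\label{equ:join}
ex(n,H)\ge e(G_n)=r(n-r)+ex(n-r,K).
\end{align}
Color $G_n$ red and its complement blue. The independent set becomes a blue component with $r<h$ vertices, so its edges are NIM. Hence
\begin{align}\label{equ:gain}
f(n,H)\ge e(G_n)+\binom r2.
\end{align}
This way of gaining blue NIM edges is the one used for forests in \cite{Z}. The difficulty here is to show that $G_n$ is extremal,
without knowing $ex(n-r,K)$ exactly. We prove the following.

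\begin{theorem}\label{thm:str}
Let $n$ be large. Suppose that some extremal graph $G$ for $ex(n,H)$ has minimum degree at least $\sqrt n/2$ and at least
$n^{3/2}/\sqrt2+(r-1)n$ edges. Then $ex(n,H)=e(G_n)$.
\end{theorem}

We first show that the K\H{o}v\'ari--S\'os--Tur\'an count \cite{KST} for $K$-free graphs remains valid for $J$-free graphs, up to a linear error.
(Edge deletion is also used to control large codegrees in \cite{KWZ}, for a different forbidden graph.)
Write $d_F(x,y)$ for the number of common neighbors of $x$ and $y$ in a graph $F$, and $x_+=\max\{x,0\}$.

\begin{lemma}\label{lem:J}
Every $n$-vertex $J$-free graph $G$ has a spanning subgraph $F$ with $e(F)\ge e(G)-15n$ and
$$\sum_{\{x,y\}}\big(d_F(x,y)-2\big)_+\le10^4e(F).$$
Moreover, $ex(n,J)\le n^{3/2}/\sqrt2+6000n$.
\end{lemma}

\begin{pf}
Call a pair of vertices {\it heavy} if it has at least 18 common neighbors in $G$, and {\it light} otherwise.
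For a vertex $x$, let $\Gamma_x$ be the graph of heavy pairs inside $N_G(x)$.
If $\Gamma_x$ contained a path $u_1uu_2$ and edges $a_1b_1,a_2b_2$ on seven distinct vertices,
we could take $v=x$ and choose the other ten middle vertices of $J$ greedily. So it does not.
Consequently, $\Gamma_x$ becomes a matching after the removal of a set $T_x$ of at most five vertices:
if it has a path of length two, remove that path and then the ends of one remaining edge, if there is one.
Delete from $G$ all edges between $x$ and $T_x$, for every $x$. In the resulting graph $G_1$,
the heavy pairs inside any neighborhood form a matching.

Let $(x,w)$ be an ordered pair of vertices adjacent in $G_1$. A {\it witness} for $(x,w)$ is a vertex $y\ne x$ such that $x$ and $y$
have three common neighbors $w,w',w''$ in $G_1$, with both $\{w,w'\}$ and $\{w,w''\}$ light. Fix such $w',w''$ for each witness.
Call $(x,w)$ {\it strong} if it has more than $324$ witnesses.
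A given vertex $z$ lies in $\{y,w',w''\}$ for at most 18 witnesses $y$. Indeed, if $z\in\{w',w''\}$,
then $y$ is a common neighbor of the light pair $\{w,z\}$.
So if $(x,w)$ is strong, there is a copy of $K$ with pole $x$ and middle vertex $w$ whose other three vertices avoid any prescribed 18 vertices.

There are at most $10n$ strong pairs. Otherwise the bipartite graph that they form on two copies of $V(G)$ has a subgraph of minimum degree
at least six. We then find six distinct vertices $u,v,w_1,w_2,x_1,x_2$ such that $(u,v)$, $(u,w_1)$, $(u,w_2)$, $(x_1,v)$ and $(x_2,v)$ are strong.
Extend the last four pairs to copies of $K$ one after another, each time avoiding all vertices chosen before.
Together with $uv$, these copies form $J$, a contradiction.

Let $F$ be obtained from $G_1$ by deleting every edge that is strong in at least one order. Then $e(F)\ge e(G)-15n$.
Since the heavy pairs in each neighborhood form a matching, the sum of $d_F(x,y)$ over heavy pairs is at most $\sum_w d_F(w)/2=e(F)$.
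Now let $\{x,y\}$ be a light pair with three common neighbors in $F$. At most one pair among these three is heavy,
so one of them, say $w$, forms light pairs with the other two. Then $y$ is a witness for $(x,w)$, and $(x,w)$ is not strong as $xw\in E(F)$.
So there are at most $324\cdot2e(F)$ such pairs $\{x,y\}$, and each has $d_F(x,y)-2\le15$.
The sum in the lemma is therefore at most $(1+15\cdot648)e(F)\le10^4e(F)$.

Finally, by convexity,
\begin{align}\label{equ:cherry}
\frac{2e(F)^2}{n}-e(F)\le\sum_w\binom{d_F(w)}2=\sum_{\{x,y\}}d_F(x,y)\le n^2+10^4e(F).
\end{align}
This gives $e(F)\le n^{3/2}/\sqrt2+5001n$, and the last assertion follows.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:str}]
All implicit constants depend only on $m$. For a vertex set $A$, let $N(A)$ be the union of the neighborhoods in $G$ of its vertices,
and define $N_F(A)$ likewise for a subgraph $F$. Put $\gamma=1/(16h^2)$.
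Claims 1--5 show that the links are irrelevant, in the sense that $G$ cannot contain the pieces at all.
The first claim is a form of the dependent random choice argument of \cite{F91,AKS}.

\claim{1} Every nonempty set $A$ satisfies $|N(A)|\ge\min\{|A|\sqrt n/(4h),\gamma n\}$.

Let $B=N(A)$, and call a pair {\it thin} if it has fewer than $h$ common neighbors.
No neighborhood $N(b)$ contains $h$ vertices without a thin pair. Otherwise, by (1), we could map $v$ to $b$,
map the class of $H$ not containing $v$ into these $h$ vertices, and embed the remaining vertices greedily.
For $b\in B$, let $d_b=|N(b)\cap A|$ and let $\ell_b$ be the number of thin pairs in $N(b)\cap A$.
By Tur\'an's theorem, a graph with $d$ vertices and $\ell$ edges has an independent set of size at least $d^2/(d+2\ell)$.
So $d_b^2\le h(d_b+2\ell_b)$. Also $2\sum_b\ell_b\le h|A|^2$. Writing $e=\sum_bd_b$, we obtain $e^2/|B|\le he+h^2|A|^2$, and hence
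$e\le h|B|+h|A|\sqrt{|B|}$. On the other hand $e\ge|A|\sqrt n/2$, and the claim follows.

\medskip

Let $Y(x)$ be the set of vertices joined to $x$ by $h$ internally disjoint paths of length four.
Suppose that $G$ contains disjoint copies of all pieces, and seven further distinct vertices $y_p$ such that $y_p\in Y(x)$
whenever $x$ is labeled $p$. Then the links can be added one at a time, since fewer than $h$ vertices have to be avoided at each step.
So no such configuration exists.

\claim{2} $|Y(x)|\ge\gamma n/3$ for every vertex $x$.

Put $\ell=2h/\gamma$, and take disjoint sets $A_1,\dots,A_\ell\subseteq N(x)$ of size $\lfloor\sqrt n/(2\ell)\rfloor$.
By Claim 1, every set of $\Omega(\sqrt n)$ vertices has $\Omega(n)$ neighbors. So we can choose $B_i\subseteq N(A_i)$ and then
$D_i\subseteq N(B_i)$, each of size $\lceil\sqrt n\rceil$, such that all $3\ell$ sets are disjoint and avoid $x$.
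By Claim 1 again, $|N(D_i)|\ge\gamma n$. Hence at least $\gamma n-hn/\ell=\gamma n/2$ vertices lie in $h$ or more of the sets $N(D_i)$.
Each of them belongs to $Y(x)$, unless it is $x$ or lies in one of the $3\ell$ chosen sets. This proves the claim.

\claim{3} Some set of $O(1)$ vertices meets all copies of $J$ in $G$.

Otherwise $G$ has $\lceil(m+7)(4/\gamma)^7\rceil$ disjoint copies of $J$. Say that a 7-tuple $(y_p)$ of distinct vertices outside these copies
{\it serves} a copy if $y_p\in Y(p)$ for each of its poles $p$. By Claim 2, each copy is served by at least $(\gamma n/4)^7$ tuples.
So some tuple serves $m+7$ copies. Taking one piece from each of them gives the forbidden configuration.

\claim{4} $G$ has a spanning subgraph $F$ of maximum degree $O(n^{3/4})$ in which all but $O(n^{3/2})$ pairs have at least two common neighbors.

By Claim 3, we can make $G$ $J$-free by deleting $O(n)$ edges. Let $F$ be the subgraph that Lemma \ref{lem:J} then provides.
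We have $e(F)=n^{3/2}/\sqrt2+O(n)$, and \eqref{equ:cherry} gives $\sum_{\{x,y\}} d_F(x,y)=n^2+O(n^{3/2})$.
Thus $\sum_wd_F(w)^2=2n^2+O(n^{3/2})$ and
$$\sum_w\big(d_F(w)-\sqrt{2n}\big)^2=\sum_wd_F(w)^2-4\sqrt{2n}\,e(F)+2n^2=O(n^{3/2}),$$
which bounds the maximum degree. The assertion about pairs follows from
$$\sum_{\{x,y\}}\big(2-d_F(x,y)\big)_+=2\binom n2-\sum_{\{x,y\}}d_F(x,y)+\sum_{\{x,y\}}\big(d_F(x,y)-2\big)_+=O(n^{3/2}).$$

\medskip

Call a pair {\it regular} if it has at least two common neighbors in $F$.

\claim{5} $G$ does not contain the disjoint union of $J$ and $m$ copies of $K$.

Call a vertex {\it typical} if it lies in at most $n^{3/4}$ non-regular pairs. All but $O(n^{3/4})$ vertices are typical.
We show that a typical vertex $y$ belongs to $Y(x)$ for every $x\ne y$.
Suppose that fewer than $h$ paths of length four between $x$ and $y$ have been chosen, and let $Q$ be the set of their internal vertices.
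Let $A=N(x)\setminus(Q\cup\{y\})$. Since $|N(A)|=\Omega(n)$ and $|N_F(Q\cup\{x\})|=O(n^{3/4})$, there is a vertex
$$b\in N(A)\setminus\big(Q\cup\{x,y\}\cup N_F(Q\cup\{x\})\big)$$
for which $\{b,y\}$ is regular. Let $a\in A$ be adjacent to $b$, and let $w\ne a$ be a common neighbor of $b$ and $y$ in $F$.
Then $w\notin Q\cup\{x\}$, so $xabwy$ is a further path avoiding $Q$. Thus $y\in Y(x)$.

Now suppose that $G$ contains the disjoint union in the claim. By the minimum degree condition we can add six disjoint paths of length two,
obtaining all pieces. Any seven typical vertices outside them can serve as hubs, a contradiction.

\claim{6} There is a set $X$ with $r\le|X|\le h$ whose vertices have degree $\Omega(n)$.
Moreover, some three vertices $x_1,x_2,x_3\in X$ have $\Omega(n)$ common neighbors.

Since $r-1>6000$, Lemma \ref{lem:J} shows that $G$ contains a copy of $J$. Consider a maximal family of disjoint copies of $K$ avoiding it.
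By Claim 5, this family has fewer than $m$ members. So there is a set $Z$ of exactly $18+5m$ vertices such that $G-Z$ is $K$-free.
As $|Z|\ge r$, we have $e(G-Z)\le ex(n-r,K)$. Since $G$ is extremal, \eqref{equ:join} gives $\sum_{z\in Z}d(z)\ge r(n-r)$.
Let $X$ consist of the vertices of $Z$ of degree at least $n/(2|Z|)$. Then
$$\sum_{x\in X}d(x)\ge r(n-r)-n/2>(r-1)n.$$
Hence $|X|\ge r$. As $r-1\ge3$, at least $n/|X|$ vertices have three or more neighbors in $X$, and the second assertion follows by averaging.

\claim{7} Let $Q\supseteq X$ be a set of at most $2h$ vertices, and let $x\in X$. Then $G$ contains
\begin{itemize}
\item[(i).] a copy of $K$ with pole $x$ that meets $Q$ only in $x$,
\item[(ii).] a copy of $K$ with middle vertex $x$ that meets $Q$ only in $x$, and
\item[(iii).] a copy of $J$ that meets $Q$ exactly in $x_1,x_2,x_3$.
\end{itemize}

Let $S$ be a set of $\Omega(n)$ vertices disjoint from $Q$. Call a vertex {\it rich} if it has at least 18 neighbors in $S$.
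The vertices that are not rich send at most $18n$ edges to $S$, so some $w\in S$ has only $O(1)$ neighbors that are not rich.
In particular, $w$ has four rich neighbors $w_1,\dots,w_4$ outside $Q$.
For (i), take $S=N(x)\setminus Q$ and use the poles $x,w_1$. For (iii), let $S$ be the set of common neighbors of $x_1,x_2,x_3$ outside $Q$. Map
$$(u,\,u_1,\,u_2,\,v,\,a_1,\,b_1,\,a_2,\,b_2)\quad\text{to}\quad(x_1,\,w_1,\,w_2,\,w,\,x_2,\,w_3,\,x_3,\,w_4),$$
and choose the other middle vertices greedily in $S$.
For (ii), the set $N(x)\setminus(Q\cup N_F(Q))$ has $\Omega(n)$ vertices, so it contains a regular pair.
This pair has two common neighbors in $F$, and they lie outside $Q$. Together with $x$, these four vertices form the required copy.

\medskip

We now apply Claim 7 repeatedly, always letting $Q$ consist of $X$ and the vertices already used.
Each of the following three situations yields the disjoint union excluded by Claim 5.
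\begin{itemize}
\item If $|X|\ge r+1=m+3$, take a copy of $J$ from (iii), and copies of $K$ through $m$ other vertices of $X$ from (i).
\item If $G-X$ contains a copy of $K$, add to it a copy of $J$ from (iii), and copies of $K$ through $r-3=m-1$ other vertices of $X$ from (i).
\item If $x,x'\in X$ are adjacent, build $J$ with $u=x$ and $v=x'$ by using (i) twice and (ii) twice.
Then take copies of $K$ through $r-2=m$ other vertices of $X$ from (i).
\end{itemize}
So $X$ is an independent set of size $r$ and $G-X$ is $K$-free. Hence $e(G)\le e(G_n)$, and \eqref{equ:join} completes the proof.
\end{pf}

It remains to find values of $n$ to which Theorem \ref{thm:str} applies. We use F\"uredi's construction \cite{F96}:
for every odd prime $q$, there is a $K_{2,3}$-free graph with $(q^2-1)/2$ vertices and minimum degree at least $q-1$.

\begin{pf}[Proof of Theorem \ref{thm:counter}]
Let $q$ be a large prime, $N=(q^2-1)/2$ and $n_0=N+r$. Then $ex(N,K)\ge N^{3/2}/\sqrt2-N/2$, so \eqref{equ:join} gives
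$$ex(n_0,H)\ge n_0^{3/2}/\sqrt2+(r-1)n_0.$$
Choose $n\le n_0$ to maximize $\varphi(n)=ex(n,H)-n^{3/2}/2$. Then
$$\varphi(n)\ge\varphi(n_0)\ge\Big(\frac1{\sqrt2}-\frac12\Big)n_0^{3/2}+(r-1)n_0.$$
It follows that $n\to\infty$ as $q\to\infty$ and, since $n_0\ge n$, that $ex(n,H)\ge n^{3/2}/\sqrt2+(r-1)n$.
As $\varphi(n)\ge\varphi(n-1)$, every extremal graph for $ex(n,H)$ has minimum degree at least
$$ex(n,H)-ex(n-1,H)\ge\frac{n^{3/2}-(n-1)^{3/2}}2\ge\frac{\sqrt n}2.$$
Theorem \ref{thm:str} and \eqref{equ:gain} now give $f(n,H)\ge ex(n,H)+\binom{m+2}2$ for infinitely many $n$.
Finally, $h\le11.1(m+1)$, so $\binom{m+2}2>(m+1)^2/2>h^2/250$.
\end{pf}

\section{Concluding remarks}
We have not characterized the bipartite graphs $H$ with a cycle for which $f(n,H)=ex(n,H)$ for all large $n$.
By Theorem \ref{thm:red}, a failure forces an $H$-free graph with an $O(1)$-dominating vertex and $ex(n,H)-O(1)$ edges.
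There is a partial converse. If an extremal graph has a vertex with at least one but fewer than $\delta(H)$ non-neighbors,
then the missing edges at this vertex are NIM in the coloring behind \eqref{equ:lower}, and $f(n,H)>ex(n,H)$.
Further progress therefore depends on understanding vertices of very large degree in extremal graphs.
The graphs in Section 3 have many vertices of degree two, and we do not know whether there is a 3-connected bipartite counterexample.

Theorem \ref{thm:counter} gives infinitely many $n$ rather than all large $n$. One reason is that the proof needs $ex(n,K_{2,3})$ to be
within $O(n)$ of $n^{3/2}/\sqrt2$, which is known only for special $n$. It would be interesting to find a connected bipartite $H$
with $f(n,H)>ex(n,H)$ for all large $n$, and to determine the best constant in front of $h^2$ in \eqref{equ:LPS}.

\end{document}
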